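\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{context}[equation]{Context}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand\bB{{\mathbf B}}
\newcommand\bC{{\mathbf C}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bK{{\mathbf K}}
\newcommand\bL{{\mathbf L}}
\newcommand\bM{{\mathbf M}}
\newcommand\bS{{\mathbf S}}
\newcommand\bT{{\mathbf T}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\CC{{\mathcal C}}
\newcommand\CU{{\mathcal U}}
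\newcommand\fg{{\mathfrak g}}
\newcommand\Gsc{\bG_{\mathrm{sc}}}
\newcommand\Gad{\bG_{\mathrm{ad}}}
\newcommand\Gtso{{(\bG^{t\sigma})^0}}
\newcommand\Tso{{(\bT^\sigma)^0}}
\newcommand\oG{{\overline\Gamma}}
\newcommand\ve{\varepsilon}
\newcommand\inv{^{-1}}
\DeclareMathOperator\AZ{AZ}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\lcm{lcm}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\diag{diag}
\newcommand\SL{\mathrm{SL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\qss{quasi-semisimple}

\title{Centers of fixed-point subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We bound the exponent of the group of components of the center of
$(\bG^\Gamma)^0$, where $\Gamma$ is any group of automorphisms of a connected
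reductive group $\bG$, in any characteristic. When $\bG$ is simple and adjoint
this exponent is at most $6$. We deduce the optimal form of a theorem of Digne
and Michel on \qss\ elements, and an optimal bound for finite groups of order
prime to the characteristic.
\end{abstract}
\maketitle

\section*{Introduction}
This paper is about the center of the connected fixed-point subgroup of a
group acting on a reductive group.

Let $\bG$ be a connected reductive group over an algebraically closed field
$k$ of characteristic $p\geq0$. Algebraic groups are reduced and are identified
with their points over $k$; when $p=0$ every positive integer counts as prime
to $p$. Let $\Gamma$ be an abstract group acting on $\bG$ by automorphisms of
algebraic groups, and put
$$\bH:=(\bG^\Gamma)^0.$$
In this generality $\bH$ need not be reductive.

For an algebraic group $\bK$ we put $\pi_0(\bK):=\bK/\bK^0$ and
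$\AZ(\bK):=Z(\bK)/Z^0(\bK)$. The exponent of a finite group $F$ is denoted by
$e(F)$ and the order of an element $x$ by $e(x)$. Throughout,
$c:=e(\AZ(\bG))$, so that $c=1$ means that $Z(\bG)$ is connected.

Suppose that $\Gamma$ is generated by a \qss\ element $t\sigma$. Here $\sigma$
is quasi-central, stabilizes a maximal torus $\bT$ and a Borel subgroup
containing it, and has order $n_\sigma$ on $\bT$, while $t\in\Tso$ has finite
order. In answer to a question of Bonnaf\'e, Digne and Michel
\cite[Theorem 3.11]{DM} obtained that $e(\AZ(\bH))$ divides $n_\sigma e(t)$ when
$c=1$. We replace this bound by the best possible one, and we give bounds which
assume nothing on $\Gamma$ or on $Z(\bG)$.

The first section reduces the problem to quasi-simple groups.

The second section treats an arbitrary $\Gamma$. Theorem \ref{main} says that
$$e(\AZ(\bH))\quad\text{divides}\quad\lcm\bigl(60,\ e(\pi_0(Z(\bG)^\Gamma))\bigr),$$
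and that $e(\AZ(\bH))\leq6$ if $\bG$ is simple and adjoint. It comes from a
bound on the orders of the elements of $\pi_0(\bG^\Gamma)$ for $\bG$ simply
connected, Theorem \ref{pi0}. For semisimple elements we use the alcove and the
barycenters of \cite{Bon} and \cite{DM}, much as pseudo-Levi subgroups are used
in \cite{MS} for the centralizer of a unipotent element. In good characteristic
the component group of the centralizer of a subgroup is known to have no
$p$-torsion (see \cite[\S3]{BCT}). To cover bad characteristic and outer
automorphisms we adapt Ng\^o's homomorphism from the regular centralizer
\cite[Lemme 2.1.1]{Ngo}.

The third section returns to \qss\ elements. By Theorem \ref{cyclic},
$$e(\AZ(\Gtso))\quad\text{divides}\quad
\gcd\bigl(cn_\sigma e(t),\ \lcm(cn_\sigma,60)\bigr).$$
On the way we give a new proof of the bound of \cite{DM}, since one step of the
original argument needs a correction (Remark \ref{gap}). We then take for
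$\Gamma$ a finite group which has order prime to $p$, or which stabilizes a
maximal torus and a Borel subgroup containing it. By Theorem \ref{finite},
$e(\AZ(\bH))$ divides $c|\Gamma|$, except that a further factor $2$ is needed
when $c$ is odd and $|\Gamma|\equiv2\pmod4$. For solvable $\Gamma$, the primes
dividing $|\AZ(\bH)|$ can be controlled by induction from the cyclic case; compare
\cite[\S4]{DHKM} for groups of prime power order. For the other groups we use the
odd order theorem and Thompson's determination of the simple groups of order
prime to $3$. As an application, when $|\Gamma|$ is prime to $p$ the center of
$\bH$ is smooth as soon as that of $\bG$ is. This was known for pretty good
$p$, see \cite{He} and \cite{BCT}.

In the last section we show by examples that the three bounds are attained, the
last two for all values of their parameters which are prime to $p$.

\section{Fixed points and isogenies}
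The action of $\Gamma$ induces actions on the adjoint group $\Gad$ and on the
simply connected cover $\Gsc$ of the derived group of $\bG$.

\begin{lemma}\label{isogeny}
Let $f:\bG'\to\bG$ be a surjective $\Gamma$-equivariant morphism of connected
groups with finite kernel, and let $\bH':=(\bG^{\prime\Gamma})^0$. Then
$f(\bH')=\bH$ and $f(Z(\bH'))=Z(\bH)$. In particular $\AZ(\bH)$ is a quotient
of $\AZ(\bH')$.
\end{lemma}
\begin{proof}
Clearly $f(\bH')\subset\bH$. The connected group $\bK:=f\inv(\bH)^0$ maps onto
$\bH$. For $\gamma\in\Gamma$ the morphism $g\mapsto g\inv\gamma(g)$ sends $\bK$
into the finite group $\ker f$, so it is trivial on $\bK$. Thus
$\bK\subset\bH'$ and $f(\bH')=\bH$. Similarly, if $z\in\bH'$ and
$f(z)\in Z(\bH)$, then $h\mapsto[z,h]$ sends $\bH'$ into $\ker f$, so
$z\in Z(\bH')$.
\end{proof}

\begin{remark}\label{product}
If $\bG$ is simply connected or adjoint, it is the direct product of its
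quasi-simple factors, and $\Gamma$ permutes them. Let $\bG_j$ run over
representatives of the orbits and let $\Gamma_j$ be the stabilizer of $\bG_j$.
The projections give an isomorphism
$\bG^\Gamma\simeq\prod_j\bG_j^{\Gamma_j}$, which sends $Z(\bG)^\Gamma$ onto
$\prod_jZ(\bG_j)^{\Gamma_j}$.
\end{remark}

\begin{lemma}\label{center}
Let $\overline\bH:=(\Gad^\Gamma)^0$.
\begin{enumerate}
\item The sequence $Z(\bG)\cap\bH\to\AZ(\bH)\to\AZ(\overline\bH)\to1$ is exact.
\item The exponent of the image of the first map divides
$e(\pi_0(Z(\bG)^\Gamma))$.
\item If $\Gamma$ acts on $Z^0(\bG)$ through a finite group of order $n$, then
$e(\pi_0(Z(\bG)^\Gamma))$ divides $cn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma \ref{isogeny}, applied to $Z^0(\bG)\times\Gsc\to\bG$ and to
$\Gsc\to\Gad$, shows that $Z(\bH)$ maps onto $Z(\overline\bH)$. Hence $Z^0(\bH)$
maps onto $Z^0(\overline\bH)$, which gives (1). The inclusion
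$(Z(\bG)^\Gamma)^0\subset Z^0(\bH)$ gives (2).

For (3), let $N:Z^0(\bG)\to Z(\bG)^\Gamma$ send an element to the product of
its $n$ transforms under the finite group. The image of $N$ is connected. If
$z\in Z(\bG)^\Gamma$ then $z^c\in Z^0(\bG)$, and $z^{cn}=N(z^c)$ lies in
$(Z(\bG)^\Gamma)^0$.
\end{proof}

\section{Arbitrary groups of automorphisms}
\subsection*{The fundamental alcove}
Let $\Phi$ be an irreducible reduced root system with simple roots
$\alpha_1,\ldots,\alpha_r$, numbered as in \cite{Bou}. Let $\alpha_0$ be the
\emph{opposite} of the highest root, and write $\sum_{i=0}^rn_i\alpha_i=0$ with
$n_0=1$. Let $\varpi_1^\vee,\ldots,\varpi_r^\vee$ be the fundamental coweights
and put $\varpi_0^\vee:=0$. The affine coordinates of $\lambda\in\BQ\Phi^\vee$
are $\lambda_0:=1+\alpha_0(\lambda)$ and $\lambda_i:=\alpha_i(\lambda)$ for
$i\geq1$. They satisfy
\begin{equation}\label{affine}
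\sum_{i=0}^rn_i\lambda_i=1.
\end{equation}
The closed alcove $\CC$ is defined by $\lambda_i\geq0$ for all $i$. We use two
standard facts (see \cite[V, \S3 and VI, \S2]{Bou} or \cite[\S3]{Bon}). Each
orbit of the affine Weyl group $\BZ\Phi^\vee\rtimes W$ meets $\CC$ exactly once.
For $\lambda\in\CC$, the set $\{\alpha_i\mid\lambda_i=0\}$ is a basis of the
root system
$\Phi_\lambda:=\{\alpha\in\Phi\mid\alpha(\lambda)\in\BZ\}$.

\subsection*{Semisimple elements}
\begin{context}\label{sc}
In this subsection $\bG$ is quasi-simple and simply connected. We fix a pinning,
with maximal torus $\bT$ and root system $\Phi$, so that
$Y:=Y(\bT)=\BZ\Phi^\vee$. We identify $\Out(\bG)$ with the group of
automorphisms preserving the pinning, and write $\oG$ for the image of $\Gamma$
in $\Out(\bG)$.
\end{context}
The group $\oG$ acts linearly on $Y\otimes\BQ$, stabilizes $\CC$ and permutes
the affine coordinates. Centralizers of semisimple elements of $\bG$ are
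connected by \cite[8.1]{St68}.

Let $\BQ_{p'}$ be the ring of rationals with denominator prime to $p$. Fix a
homomorphism $\iota$ from $\BQ$ onto the roots of unity of $k$, with kernel
$\BZ[1/p]$ (with kernel $\BZ$ if $p=0$). Define $\exp:Y\otimes\BQ\to\bT$ by
$\exp(y\otimes a)=y(\iota(a))$. This identifies $(Y\otimes\BQ_{p'})/Y$ with the
torsion subgroup of $\bT$. Thus a semisimple element of finite order is
conjugate to $\exp(\lambda)$ for a unique
$\lambda\in\CC\cap(Y\otimes\BQ_{p'})$. Whenever the affine coordinates of
$\lambda$ are in $\BQ_{p'}$, the root system of $C_\bG(\exp\lambda)$ is
$\Phi_\lambda$.

\begin{notation}
For an orbit $\Omega$ of $\oG$ on $\{0,\ldots,r\}$ we put
$$n_\Omega:=\sum_{i\in\Omega}n_i,\qquad
b_\Omega:=\frac1{n_\Omega}\sum_{i\in\Omega}\varpi_i^\vee,\qquad
s_\Omega:=\exp(b_\Omega).$$
\end{notation}
The affine coordinates of $b_\Omega$ are $1/n_\Omega$ on $\Omega$ and $0$
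elsewhere. So if $n_\Omega$ is prime to $p$, the Dynkin diagram of
$C_\bG(s_\Omega)$ is the extended diagram of $\bG$ with $\Omega$ removed.

\begin{proposition}\label{semisimple}
Let $s\in\bG^\Gamma$ be semisimple of finite order. There are a torus
$\bS\subset\bG^\Gamma$, central in $C_\bG(s)$, and an orbit $\Omega$ with
$n_\Omega$ prime to $p$, such that $s\bS$ contains a $\bG$-conjugate of
$s_\Omega$.
\end{proposition}
\begin{proof}
Conjugating $s$ and the action of $\Gamma$ by the same inner automorphism does
not change $\oG$. We may therefore assume $s=\exp(\lambda)$ with
$\lambda\in\CC\cap(Y\otimes\BQ_{p'})$.

Let $\gamma\in\Gamma$ act as $\ad(g)\circ\delta$, with $g\in\bG$ and
$\delta\in\oG$. As $\gamma(s)=s$, the element $\delta(s)=\exp(\delta\lambda)$ is
conjugate to $s$, so $\delta\lambda=\lambda$ by uniqueness. Hence $\delta(s)=s$
and $g\in C_\bG(s)$. It follows that $\gamma$ and $\delta$ agree on the center of
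$C_\bG(s)$.

We have just seen that $i\mapsto\lambda_i\in\BQ_{p'}$ is constant on the orbits
of $\oG$. By \eqref{affine} there is an orbit $\Omega$ on which it is non-zero
and such that $n_\Omega$ is prime to $p$. If $\lambda_i=0$ then $i\notin\Omega$,
so $\alpha_i(\lambda-b_\Omega)=0$. Thus all roots of $C_\bG(s)$ vanish on
$\lambda-b_\Omega$. Let $y\in Y$ be a positive multiple of $\lambda-b_\Omega$ and
let $\bS:=y(k^\times)$. This torus is central in $C_\bG(s)$. It is fixed
pointwise by $\oG$, hence by $\Gamma$, and it contains
$\exp(\lambda-b_\Omega)=ss_\Omega\inv$.
\end{proof}

\begin{definition}
An action of $\Gamma$ on a quasi-simple group is \emph{of inner type $A$} if the
group is of type $A_r$ and $\Gamma$ acts by inner automorphisms.
\end{definition}
For such an action every $s_\Omega$ is central.

\begin{lemma}\label{table}
Assume that the action is not of inner type $A$ and that $n_\Omega$ is prime to
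$p$. Let $a:=e(s_\Omega)$ and $\bL:=C_\bG(s_\Omega)$.
\begin{enumerate}
\item We have $a\leq6$, and $a\leq3$ if $3$ divides $|\oG|$.
\item If $a=5$, then $\oG=1$ and $\bL$ is of type $A_4\times A_4$.
\item If $a=3$ and $\oG\neq1$, all quasi-simple factors of $\bL$ are of type $A$.
\item Assume that $\bL$ has a factor of exceptional type. Then $a\leq3$; moreover
$a\leq2$ unless that factor is $E_6$, and $a=1$ if it is $E_8$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integer $a$ divides the order of $b_\Omega$ modulo $Y$, which is $n_\Omega$
times the order of $\sum_{i\in\Omega}\varpi_i^\vee$ modulo $Y$. The Planches of
\cite{Bou} give the following orders for the orbits $\Omega\neq\{0\}$.
$$\begin{array}{|c|c|l|l|}
\hline
\text{type}&|\oG|&\Omega&\text{order of }b_\Omega\text{ modulo }Y\\
\hline
B_r,\ C_r,\ D_r&1&\text{any}&\text{divides }4\\
G_2&1&\{1\},\{2\}&3,2\\
F_4&1&\{1\},\ldots,\{4\}&2,3,4,2\\
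E_6&1&\{1\},\ldots,\{6\}&3,2,6,3,6,3\\
E_7&1&\{1\},\ldots,\{7\}&2,4,3,4,6,2,2\\
E_8&1&\{1\},\ldots,\{8\}&2,3,4,6,5,4,3,2\\
A_r&2&\text{any}&\text{divides }2\\
D_r&2&\text{any}&\text{divides }4\\
E_6&2&\{1,6\},\{2\},\{3,5\},\{4\}&2,2,4,3\\
D_4&3\text{ or }6&\{1,3,4\},\{2\}&3,2\\
\hline
\end{array}$$
This gives (1) and (2). It gives (3) as well, the two cases being $A_2^3$ in
$E_6$ and $A_2$ in $D_4$.

The extended diagrams show that $\bL$ has an exceptional factor only in the
following cases. Either $\bL=\bG$, and then $a$ divides the connection index of
$\bG$. Or $\bG$ is of type $E_8$, and $\bL$ is of type $E_7\times A_1$ with
$a=2$ or of type $E_6\times A_2$ with $a=3$. This proves (4).
\end{proof}

\subsection*{Unipotent elements}
In this subsection $\bG$ is again any connected reductive group.
\begin{notation}
For $\bG$ quasi-simple put $\rho(\bG):=1$ if $p$ is zero or good for $\bG$, put
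$\rho(\bG):=4$ if $p=2$ and $\bG$ is of type $F_4$, $E_7$ or $E_8$, and put
$\rho(\bG):=p$ otherwise. In general $\rho(\bG)$ is the lcm of these numbers
over the quasi-simple factors of $\bG$.
\end{notation}
The bad primes are $2$ outside type $A$, also $3$ in exceptional types, and also
$5$ in type $E_8$.

We need the following known results. Let $\bG$ be semisimple and simply
connected, let $\CU$ be the variety of its unipotent elements, let $x\in\CU$ be
regular and let $\bC:=C_\bG(x)$.
\begin{itemize}
\item[(U1)] The variety $\CU$ is irreducible and normal. Its regular elements
form a single conjugacy class $\CU_{\mathrm{reg}}$, which is open and has a
complement of codimension at least $2$ \cite[6.11 and 8.1]{St65}.
\item[(U2)] The group $\bC$ is commutative and $x^{\rho(\bG)}\in\bC^0$. See
\cite{Sp} and \cite{Lou}; the groups $\pi_0(\bC)$ may also be read off from
\cite{LS}.
\end{itemize}
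By (U1), every $\gamma\in\Aut(\bG)$ can be written $\ad(h)\circ\theta$ with
$\theta(x)=x$, and $\theta$ is unique up to $\ad(\bC)$. Since $\bC$ is
commutative, the restriction $\bar\gamma$ of $\theta$ to $\bC$ is well defined.
We get an action of $\Out(\bG)$ on $\bC$ which fixes $x$.

The next lemma is a version for $\CU$ of \cite[Lemme 2.1.1]{Ngo}. The proof rests
on the same extension argument, modified to allow inseparable orbit maps.

\begin{lemma}\label{Ngo}
Let $\bG$ be semisimple and simply connected and let $p>0$. There are morphisms
of algebraic groups $f_u:\bC\to\bG$, for $u\in\CU$, such that $f_u(x)=u$ and
$\gamma\circ f_u=f_{\gamma(u)}\circ\bar\gamma$ for all $\gamma\in\Aut(\bG)$.
\end{lemma}
\begin{proof}
The orbit map $\omega:\bG/\bC\to\CU_{\mathrm{reg}}$ is bijective. We use it to
embed $k[\CU]$ in the ring $R$ of regular functions on $\bG/\bC$. The extension
of function fields is finite and purely inseparable, so there is a power $q$ of
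$p$ such that $\xi^q\in k(\CU)$ for all $\xi\in R$. The function $\xi^q$ has no
pole along a divisor meeting $\CU_{\mathrm{reg}}$, because $\xi$ is regular and
$\omega$ is surjective. By (U1) it follows that $\xi^q\in k[\CU]$. Hence
evaluation at $u\in\CU$ extends uniquely to a $k$-algebra homomorphism
$\ve_u:R\to k$, namely $\ve_u(\xi)=\xi^q(u)^{1/q}$.

As $\bC$ is commutative, $(g\bC,v)\mapsto gvg\inv$ is a well-defined morphism
$\phi:\bG/\bC\times\bC\to\bG$. Let $f_u:\bC\to\bG$ be the morphism of varieties
whose comorphism is
$$k[\bG]\xrightarrow{\ \phi^*\ }R\otimes k[\bC]
\xrightarrow{\ \ve_u\otimes1\ }k[\bC].$$
In other words $f_u(v)$ is the image of $\phi(\cdot,v)\in\bG(R)$ under the group
homomorphism $\bG(R)\to\bG(k)$ induced by $\ve_u$. Since
$v\mapsto\phi(\cdot,v)$ is a homomorphism, so is $f_u$. Since
$\phi(\cdot,x)=\omega$, we have $f_u(x)=u$.

Let $\gamma=\ad(h)\circ\theta$, with $\theta(x)=x$, act on $\bG/\bC$ by
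$g\bC\mapsto h\theta(g)\bC$. Then $\omega\circ\gamma=\gamma\circ\omega$, so
$\ve_{\gamma(u)}(\xi)=\ve_u(\xi\circ\gamma)$ by uniqueness. We also have
$\phi(\gamma y,\bar\gamma v)=\gamma(\phi(y,v))$ for $y\in\bG/\bC$. These two
formulas give $f_{\gamma(u)}(\bar\gamma v)=\gamma(f_u(v))$.
\end{proof}

We write $d_p$ for the largest power of $p$ dividing $d$, with $d_p=1$ if $p=0$.

\begin{proposition}\label{unipotent}
Let $d$ be the order of the image of $\Gamma$ in $\Out(\Gsc)$. The order in
$\pi_0(\bG^\Gamma)$ of a unipotent element $u\in\bG^\Gamma$ divides
$\rho(\bG)d_p$.
\end{proposition}
\begin{proof}
This order is $1$ if $p=0$ and is a power of $p$ otherwise. So we may assume
$p>0$, and it is enough to show that $u^{\rho(\bG)d}\in\bH$. The map
$\Gsc\to\bG$ is $\Gamma$-equivariant and is bijective on unipotent elements, so
we may assume $\bG=\Gsc$.

Let $\oG$ be the image of $\Gamma$ in $\Out(\bG)$, and define
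$N:\bC\to\bC^\oG$ by $N(v)=\prod_{\delta\in\oG}\delta(v)$. Since $\Gamma$ fixes
$u$, Lemma \ref{Ngo} shows that $f_u(\bC^\oG)\subset\bG^\Gamma$. Hence the
connected group $f_u(N(\bC^0))$ lies in $\bH$. By (U2) it contains
$f_u(N(x^{\rho(\bG)}))=u^{\rho(\bG)d}$.
\end{proof}

\subsection*{Components of $\bG^\Gamma$ and of $Z(\bH)$}
\begin{theorem}\label{pi0}
Let $\bG$ be quasi-simple and simply connected and let $\Gamma$ be arbitrary. If
the action is of inner type $A$, then $\bG^\Gamma=Z(\bG)\bH$. Otherwise every
element of $\pi_0(\bG^\Gamma)$ has order at most $6$.
\end{theorem}
\begin{proof}
Let $su$ be the Jordan decomposition of an element of a given component of
$\bG^\Gamma$. The closure of $\langle s\rangle$ lies in $\bG^\Gamma$, centralizes
$u$, and is the product of a torus and a finite group. Without leaving the
component we may thus assume that $s$ has finite order. The torus $\bS$ of
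Proposition \ref{semisimple} lies in $\bH$ and centralizes $u$, so we may further
assume that $s$ is conjugate to some $s_\Omega$ with $n_\Omega$ prime to $p$.

The connected reductive group $\bL:=C_\bG(s)$ is $\Gamma$-stable and contains $u$.
An inner automorphism of $\bG$ which fixes $s$ is inner on $\bL$, so the image of
$\Gamma$ in $\Out(\bL_{\mathrm{sc}})$ is a quotient of $\oG$. By Proposition
\ref{unipotent} applied to $\bL$, we have $u^b\in\bH$ for
$b:=\rho(\bL)|\oG|_p$.

For inner type $A$, the element $s$ is central and $b=1$, which is the first
assertion. In the other cases let $a:=e(s)$, which is prime to $p$. It suffices
to show $ab\leq6$. If $b=1$ this is Lemma \ref{table}(1). If $b>1$, then
$p\in\{2,3,5\}$ and we use the other parts of that lemma.

$\bullet$ If $p=5$, then $\bL$ is of type $E_8$, so $b=5$ and $a=1$.

$\bullet$ If $p=3$, either $\bL$ has an exceptional factor or $3$ divides
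$|\oG|$. These conditions exclude each other, the second one requiring type
$D_4$. Thus $b=3$. In both cases $a\leq3$, hence $a\leq2$.

$\bullet$ If $p=2$, then $b\leq4$, since $\oG=1$ when $\bL$ has a factor $F_4$,
$E_7$ or $E_8$. The case $a=1$ is therefore clear, and $a=5$ would force $b=1$.
Let $a=3$. If $\oG=1$, then $\bL$ has no factor $F_4$, $E_7$ or $E_8$. If
$\oG\neq1$, then $\rho(\bL)=1$. Either way $b=2$.
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be any group acting on a connected reductive group $\bG$, and let
$\bH=(\bG^\Gamma)^0$.
\begin{enumerate}
\item Assume $\bG$ quasi-simple. If the action is of inner type $A$, then
$Z(\bG)\cap\bH$ maps onto $\AZ(\bH)$. Otherwise $e(\AZ(\bH))\leq6$.
\item In general $e(\AZ(\bH))$ divides
$\lcm\bigl(60,e(\pi_0(Z(\bG)^\Gamma))\bigr)$.
\item If $\Gamma$ acts on $Z^0(\bG)$ through a finite group of order $n$, then
$e(\AZ(\bH))$ divides $\lcm(60,cn)$.
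\end{enumerate}
\end{theorem}
\begin{proof}
For (1) we may assume $\bG$ simply connected, by Lemma \ref{isogeny}. Let
$\Gamma'\subset\Aut(\bG)$ be generated by the image of $\Gamma$ and by $\ad(\bH)$.
Its action is of inner type $A$ if and only if that of $\Gamma$ is. The group
$\bG^{\Gamma'}$ is the centralizer of $\bH$ in $\bG^\Gamma$, so it contains
$Z(\bH)$. Its identity component lies in $\bH$, hence equals $Z^0(\bH)$. Thus
$\AZ(\bH)$ is an abelian subgroup of $\pi_0(\bG^{\Gamma'})$, and we apply Theorem
\ref{pi0} to $\Gamma'$. For inner type $A$ we get $Z(\bH)\subset Z(\bG)Z^0(\bH)$,
that is $Z(\bH)=(Z(\bG)\cap\bH)Z^0(\bH)$. Otherwise we get $e(\AZ(\bH))\leq6$,
since a finite abelian group has an element of order its exponent.

We turn to (2). By Lemma \ref{isogeny} for $Z^0(\bG)\times\Gsc\to\bG$ and Remark
\ref{product} for $\Gsc$, the group $\AZ(\bH)$ is a quotient of
$\prod_j\AZ((\bG_j^{\Gamma_j})^0)$. By (1), each factor either has exponent
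dividing $60$ or maps into the image of $Z(\bG)\cap\bH$. Lemma \ref{center}(2)
now gives (2), and Lemma \ref{center}(3) gives (3).
\end{proof}

\section{Quasi-semisimple elements and finite groups}
\subsection*{Quasi-semisimple elements}
The following computation with Kac coordinates is classical (compare \cite{Re}).

\begin{lemma}\label{Kac}
Let $\Phi$ be a reduced root system, let $\chi:\BZ\Phi\to k^\times$ be a
homomorphism with $\chi^m=1$, and let $\Phi':=\Phi\cap\ker\chi$. Then $m$ kills
the torsion of $\BZ\Phi/\BZ\Phi'$.
\end{lemma}
\begin{proof}
We may assume $\Phi$ irreducible. The image of $\chi$ embeds in
$\frac1m\BZ/\BZ$, so $\Phi'=\Phi_\lambda$ for some $\lambda$ such that $m\lambda$
is a coweight. Using the affine Weyl group we may assume $\lambda\in\CC$. Let
$J:=\{i\mid\lambda_i\neq0\}$. The group $\BZ\Phi$ is generated by
$\alpha_0,\ldots,\alpha_r$ with the single relation $\sum n_i\alpha_i=0$. Hence
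$\BZ\Phi/\BZ\Phi'$ is the quotient of $\BZ^J$ by the vector $(n_i)_{i\in J}$. Its
torsion is cyclic of order $\gcd_{i\in J}n_i$, which divides
$\sum_{i\in J}n_i(m\lambda_i)=m$.
\end{proof}

\begin{context}\label{qss}
As in \cite{DM}, let $\sigma$ be an automorphism of finite order stabilizing a
maximal torus $\bT$ and a Borel subgroup $\bB\supset\bT$. We assume $\sigma$
quasi-central, which means that the Weyl group of $(\bG^\sigma)^0$ is all of
$W^\sigma$ \cite[Proposition 1.20]{DM}. Let $n_\sigma$ be the order of $\sigma$
on $\bT$ and let $t\in\Tso$ have finite order. We write $t\sigma$ for
$\ad(t)\circ\sigma$.
\end{context}

Let $X:=X(\bT)$, let $\Sigma\subset X$ be the root system and let $Q:=\BZ\Sigma$.
Let $\pi:=n_\sigma\inv\sum_{i=1}^{n_\sigma}\sigma^i$, acting on $X\otimes\BQ$.
For $\alpha\in\Sigma$ let $\bar\alpha$ be the sum of the roots in its
$\sigma$-orbit; this is a positive integer multiple of $\pi(\alpha)$. An orbit is
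called \emph{special} if two of its elements add up to a root.

We take the following facts from \cite[Lemma 1.1, Proposition 1.11, Remark 1.27
and Proposition 2.3]{DM}. The group $\Gtso$ is reductive with maximal torus
$\Tso$, whose character group is $\pi(X)$. Write $\Sigma=\coprod_j\Sigma_j$, where
each $\Sigma_j$ is the union of one $\sigma$-orbit of irreducible components. Then
the root system of $\Gtso$ is $\Sigma_{t\sigma}=\coprod_jR_j$ with
$R_j\subset\pi(\Sigma_j)$. If $\Sigma_j$ contains no special orbit, then
$$R_j=\{\pi(\alpha)\mid\alpha\in\Sigma_j,\ \bar\alpha(t)=1\},$$
and $\Phi_j:=\{\bar\alpha\mid\alpha\in\Sigma_j\}$ is a reduced root system, with
basis the $\bar\alpha$ for $\alpha$ simple.

\begin{proposition}\label{lattice}
In Context \ref{qss}, $e(\AZ(\Gtso))$ divides $cn_\sigma e(t)$.
\end{proposition}
\begin{proof}
Put $Q_j:=\BZ\Sigma_j$. We first show that for each $j$
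\begin{equation}\label{inclusion}
e(t)\,(Q_j^\sigma\cap\BQ R_j)\subset\BZ R_j.
\end{equation}
If $\Sigma_j$ has no special orbit, then $Q_j^\sigma=\BZ\Phi_j$. The set
$\Phi':=\{\beta\in\Phi_j\mid\beta(t)=1\}$ lies in $\BZ R_j$ and spans $\BQ R_j$,
so \eqref{inclusion} follows from Lemma \ref{Kac}.

If $\Sigma_j$ has a special orbit, its components are of type $A_{2r}$ and the
stabilizer of a component acts non-trivially on it. Every orbit of simple roots
then has even cardinality, so $Q_j^\sigma\subset2\pi(Q_j)$. Let
$\alpha_1,\ldots,\alpha_{2r}$ be the simple roots of one component. The elements
$\ve_i:=\pi(\alpha_i+\cdots+\alpha_r)$, for $1\leq i\leq r$, form a basis of
$\pi(Q_j)$, and $\pi(\Sigma_j)$ consists of the $\pm\ve_i$, $\pm2\ve_i$ and
$\pm\ve_i\pm\ve_{i'}$ with $i\ne i'$. Thus $\pi(Q_j)/\BZ R_j$ is presented by
relations of the form $\ve_i=0$, $2\ve_i=0$ and $\ve_i=\pm\ve_{i'}$. It is
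therefore a direct sum of copies of $\BZ$ and $\BZ/2\BZ$. This gives
$2\pi(Q_j)\cap\BQ R_j\subset\BZ R_j$, and \eqref{inclusion} follows.

The group $\AZ(\bG)$ is dual to the $p'$-torsion of $X/Q$, so $cq$ kills the
torsion of $X/Q$ for some power $q$ of $p$ (with $q=1$ if $p=0$). Let
$\xi\in\pi(X)\cap\BQ\Sigma_{t\sigma}$. Then $n_\sigma\xi\in X^\sigma\cap\BQ\Sigma$,
so $cqn_\sigma\xi$ lies in
$Q^\sigma\cap\BQ\Sigma_{t\sigma}=\bigoplus_j(Q_j^\sigma\cap\BQ R_j)$. By
\eqref{inclusion}, $cqn_\sigma e(t)$ kills the torsion of
$\pi(X)/\BZ\Sigma_{t\sigma}$. The $p'$-part of this torsion is dual to
$\AZ(\Gtso)$.
\end{proof}

\begin{theorem}\label{cyclic}
In Context \ref{qss}, $e(\AZ(\Gtso))$ divides
$$\gcd\bigl(cn_\sigma e(t),\ \lcm(cn_\sigma,60)\bigr).$$
\end{theorem}
\begin{proof}
The order of $t\sigma$ on $Z^0(\bG)$ divides $n_\sigma$. Combine Theorem
\ref{main}(3) with Proposition \ref{lattice}.
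\end{proof}

The bound depends on $t$ only through $\gcd(e(t),60)$. When $c=1$ it divides
$\lcm(n_\sigma,e(t))$, unless $n_\sigma$ and $e(t)$ are both congruent to $2$
modulo $4$.

\subsection*{Finite groups of automorphisms}
\begin{context}\label{fin}
In this subsection $\Gamma$ is finite, and either $|\Gamma|$ is prime to $p$, or
$\Gamma$ stabilizes a pair $\bT\subset\bB$ of a maximal torus and a Borel
subgroup.
\end{context}
When $|\Gamma|$ is prime to $p$, the group $\bH$ is reductive
\cite[Theorem 2.1]{PY} and the fixed-point scheme is smooth (see
\cite[Theorem 1.9(1)]{BCT}). Hence $\Lie\bH=\fg^\Gamma$, where $\fg:=\Lie\bG$.

We use the following results on a non-abelian finite simple group. Its order is
even \cite{FT}. If its order is prime to $3$, then by a theorem of Thompson it is
a Suzuki group $\mathrm{Sz}(q)$ with $q=2^{2m+1}\geq8$ (see
\cite[II, Corollary 7.3]{Gl}). By \cite{Su}, the degrees of the non-trivial
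irreducible characters of $\mathrm{Sz}(q)$ are
$$q^2,\qquad q^2+1,\qquad(q-1)(q\pm\sqrt{2q}+1),\qquad(q-1)\sqrt{q/2}.$$
The only one of these numbers which is at most $27$ is $14$, for $q=8$.

\begin{proposition}\label{primes}
In Context \ref{fin}, every prime divisor of $|\AZ(\bH)|$ divides $c|\Gamma|$.
\end{proposition}
\begin{proof}
Take a counterexample with $\dim\bG+|\Gamma|$ minimal. Let $\ell$ be a prime which
divides $|\AZ(\bH)|$ and not $c|\Gamma|$.

$\bullet$ \emph{We may assume that $\bG$ is simple and adjoint, and that
$\Gamma\neq1$ acts faithfully.} This follows from Lemma \ref{center} and Remark
\ref{product}, as Context \ref{fin} passes to the factors of $\Gad$ and their
stabilizers. If now $\Gamma$ stabilizes a pair $\bT\subset\bB$, it is an
extension of a subgroup of $\Out(\bG)$ by a subgroup of $\bT$, so it is solvable.

$\bullet$ \emph{The group $\Gamma$ is simple.} Let $N$ be a proper non-trivial
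normal subgroup. Then $\bK:=(\bG^N)^0$ is reductive and the action of $\Gamma/N$
on $\bK$ satisfies Context \ref{fin}. This is clear if $|\Gamma|$ is prime to $p$.
Otherwise $N$ is solvable, and \cite[Proposition 1.11]{DM}, applied along a
composition series of $N$, shows that $\bK$ is reductive with maximal torus
$(\bT^N)^0$ and Borel subgroup $(\bB^N)^0$. Minimality applied to $(\bG,N)$ shows
that $|\AZ(\bK)|$ is prime to $\ell$. Applied to $(\bK,\Gamma/N)$, it then shows
that $|\AZ(\bH)|$ is prime to $\ell$, a contradiction.

$\bullet$ \emph{The group $\Gamma$ is not abelian.} Otherwise it is generated by
an automorphism $\tau$ of prime order $m$. This automorphism stabilizes a pair
$\bT\subset\bB$, by assumption or by \cite[7.5]{St68}. Write $\tau=t\sigma$ with
$t\in\bT$ and $\sigma$ preserving a pinning attached to this pair. Each
$\sigma$-orbit of simple roots contributes a reflection to the Weyl group of
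$(\bG^\sigma)^0$, and these reflections generate $W^\sigma$, so $\sigma$ is
quasi-central. As $\bT=[\bT,\sigma]\Tso$ \cite[Lemma 1.2(3)]{DM}, after
conjugating by $\bT$ we may assume $t\in\Tso$. Then $\tau^m=1$ gives $\sigma^m=1$
and $t^m=1$. By Proposition \ref{lattice}, $e(\AZ(\bH))$ divides $m^2$, a
contradiction.

So $\Gamma$ is non-abelian simple. In particular $|\Gamma|$ is prime to $p$, the
prime $\ell$ is odd, and $\Gamma$ is a subgroup of $\bG$ since $\Out(\bG)$ is
solvable. Since $\bH$ is reductive, $\ell\neq p$.

$\bullet$ \emph{The group $\bH$ is semisimple.} Otherwise
$\bK:=C_\bG(Z^0(\bH))$ is a proper $\Gamma$-stable Levi subgroup with
$(\bK^\Gamma)^0=\bH$. Its center is connected because $\bG$ is adjoint. This
contradicts minimality.

Choose $z\in Z(\bH)$ of order $\ell$ and let $\bL:=C_\bG(z)^0$, so that
$\bH\subset\bL$. The group $\pi_0(C_\bG(z))$ embeds in $Z(\Gsc)$ and $\Gamma$ is
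perfect, so $\Gamma\subset\bL$. Hence $Z^0(\bL)\subset Z^0(\bH)=1$ and $\bL$ is
semisimple. The point of $\CC$ attached to a lift of $z$ to $\Gsc$ is therefore a
vertex $\varpi_i^\vee/n_i$, and $n_i=e(z)=\ell$. As $\ell$ is an odd prime, the
possibilities are:
$$\begin{array}{|c|cccccc|c|}
\hline
\ell&3&3&3&3&3&3&5\\
\bG&G_2&F_4&E_6&E_7&E_8&E_8&E_8\\
\bL&A_2&A_2^2&A_2^3&A_2\times A_5&A_8&A_2\times E_6&A_4^2\\
\hline
\end{array}$$

$\bullet$ \emph{The group $\Gamma$ centralizes every factor of type $A$ of
$\bL$.} Let $\SL(V)$ be a factor of $\bL_{\mathrm{sc}}$ on which $\Gamma$ acts
non-trivially. Then $\Gamma$ embeds in $\PGL(V)$. Its preimage $\tilde\Gamma$ in
$\SL(V)$ has order prime to $p$, so $V$ is a semisimple $\tilde\Gamma$-module. By
Lemma \ref{isogeny} for $\bL_{\mathrm{sc}}\to\bL$, the center of
$(\SL(V)^\Gamma)^0$ is finite. Hence $V$ is isotypic, since otherwise the scalars
on the isotypic components would give a non-trivial central torus. Let $d$ be the
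dimension of a simple constituent of $V$. Then $d>1$, and $d$ divides both
$\dim V$ and $|\tilde\Gamma/Z(\tilde\Gamma)|=|\Gamma|$. Now $\dim V$ is a power of
$\ell$, except for the factor $A_5$. So $\ell=3$ and $d=2$, and $\Gamma$ embeds in
$\PGL_2$. But a non-abelian simple subgroup of $\PGL_2$ of order prime to $p$ has
order $60$, which is not prime to $3$.

$\bullet$ \emph{Conclusion.} Since $\Gamma\not\subset Z(\bL)$, the only case left
is $\bG$ of type $E_8$ and $\bL$ of type $A_2\times E_6$, with $\ell=3$ and $i=7$.
Let $\bM$ be the factor of type $E_6$. The perfect group $\Gamma$ lies in
$\bM Z(\bL)$, hence in $\bM$. After conjugation we may assume that $z$ is the image
of $\exp(\varpi_7^\vee/3)$ and that $\bM$ has simple roots
$\alpha_1,\ldots,\alpha_6$. There are $27$ roots with coefficient $1$ on $\alpha_7$
and $0$ on $\alpha_8$. Their root spaces span an $\bM$-submodule $V'$ of $\fg$, on
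which $z$ acts by a primitive cube root of unity. As $\fg^\Gamma=\Lie\bH$ is fixed
by $z$, the group $\Gamma$ has no non-zero fixed vector in $V'$. But $\Gamma$ is a
Suzuki group of order prime to $p$, so all the constituents of $V'$ must have
dimension $14$. This is impossible.
\end{proof}

\begin{theorem}\label{finite}
In Context \ref{fin}, $e(\AZ(\bH))$ divides $2c|\Gamma|$ if $c$ is odd and
$|\Gamma|\equiv2\pmod4$, and divides $c|\Gamma|$ in all other cases.
\end{theorem}
\begin{proof}
Let $\ell$ be a prime and let $v_\ell$ be the $\ell$-adic valuation. If $\ell$ does
not divide $|\Gamma|$, it does not divide $|\AZ(\overline\bH)|$, by Proposition
\ref{primes} for $\Gad$. Lemma \ref{center} then gives
$v_\ell(e(\AZ(\bH)))\leq v_\ell(c|\Gamma|)$.

If $\ell$ divides $|\Gamma|$, Theorem \ref{main}(3) bounds $v_\ell(e(\AZ(\bH)))$ by
$\max(v_\ell(60),v_\ell(c|\Gamma|))$. This maximum is $v_\ell(c|\Gamma|)$, unless
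$\ell=2$ and $v_2(c|\Gamma|)=1$, when it is $2$.
\end{proof}

\begin{corollary}\label{smooth}
Let $p>0$ and let $\Gamma$ be finite of order prime to $p$. If the
scheme-theoretic center of $\bG$ is smooth, so is that of $\bH$.
\end{corollary}
\begin{proof}
The center of a connected reductive group is smooth if and only if the quotient of
its character lattice by its root lattice has no $p$-torsion. Equivalently, $p$
does not divide $|\AZ|$ for the group with the same root datum in characteristic
$0$.

Let $\mathcal G$ be the split reductive group scheme over the Witt vectors of $k$
with special fiber $\bG$. Its automorphism scheme is smooth
\cite[XXIV, 1.3]{SGA3}, and $H^2(\Gamma,-)$ vanishes on $k\Gamma$-modules. So the
action of $\Gamma$ lifts successively modulo each power of $p$, and hence lifts to
$\mathcal G$. By \cite[Theorem 1.9(1)]{BCT}, $(\mathcal G^\Gamma)^0$ is a reductive
group scheme, so its geometric fibers have the same root datum. It remains to apply
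Proposition \ref{primes} to the geometric generic fiber of $\mathcal G$.
\end{proof}

\section{Optimality of the bounds}
If $\Gamma$ acts diagonally on a direct product, each of $c$, $e(\AZ(\bH))$ and (in
Context \ref{qss}) $n_\sigma$ and $e(t)$ is the lcm of its values on the factors.
We describe a few actions and then take products of them.

\subsection*{Examples in type $E_8$}
\begin{example}\label{E8}
Let $\bG$ be of type $E_8$ and let $d\leq6$ be prime to $p$. Choose $i$ with
$n_i=d$, and take $\sigma=1$ and $t=\exp(\varpi_i^\vee/d)$. Then
$(c,n_\sigma,e(t))=(1,1,d)$. By the proof of Lemma \ref{Kac}, $\AZ(\bH)$ is cyclic
of order $d$. So if $p=0$ or $p>5$, the numbers $6$ and $60$ in Theorem \ref{main}
are attained, the second one in $E_8^3$.
\end{example}

The next example shows that Theorem \ref{finite}, unlike Theorem \ref{main}, does
not extend to all finite groups.

\begin{example}
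Let $p=7$ and let $\bG$ be of type $E_8$. It contains a central product of $\SL(V)$
and $\SL(V')$, with $V$ and $V'$ of dimension $5$. Under this subgroup, $\fg$ is the
sum of $\mathfrak{sl}(V)$, $\mathfrak{sl}(V')$ and four modules
$\Lambda^iV\otimes\Lambda^jV'$ with $1\leq i,j\leq4$. Embed $\Gamma=\PSL_2(7)$ in
$\SL(V')$ by $V'=S^4(k^2)$. The composition factors of the $\Lambda^jV'$ are among
$S^2(k^2)$, $S^4(k^2)$ and $S^6(k^2)$, which are non-trivial simple
$\Gamma$-modules. Also $\mathfrak{sl}(V')^\Gamma=0$ by Schur's lemma. Thus
$\fg^\Gamma=\mathfrak{sl}(V)$ and $\bH=\SL(V)$. The group $\AZ(\bH)$ has order $5$,
whereas $|\Gamma|=168$.
\end{example}

\subsection*{Examples with an action on the center}
Let $\Gamma$ be finite of order $n$ prime to $p$. It permutes the coordinates of the
torus
$$\bS_\Gamma:=\Bigl\{(x_\gamma)_{\gamma\in\Gamma}\in(k^\times)^n\ \Big|\
\prod_\gamma x_\gamma=1\Bigr\}.$$
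This action is faithful, and its fixed points form a cyclic group of order $n$. Let
$\Gamma$ act by inner automorphisms on a semisimple group $\bK$, and let
$\mu\subset Z(\bK)$ be cyclic of order dividing $n$. Embed $\mu$ in
$\bS_\Gamma^\Gamma$ and form the central product $\bG:=(\bK\times\bS_\Gamma)/\mu$.
Using Lemma \ref{isogeny} we find
$$\AZ(\bG)\simeq Z(\bK)/\mu,\qquad\bH\simeq(\bK^\Gamma)^0.$$
When $\Gamma$ is cyclic, we let $\sigma$ be trivial on $\bK$ and act on $\bS_\Gamma$
as a generator of $\Gamma$. It is quasi-central, and $n_\sigma=n$.

\begin{example}\label{SL}
Let $c$ be prime to $p$. Take $\bK=\SL_{cn}$ with the trivial action, and $\mu$ of
order $n$. Then $\AZ(\bG)$ is cyclic of order $c$ and $\AZ(\bH)$ is cyclic of order
$cn$. For $\Gamma$ cyclic this is Context \ref{qss} with $t=1$.
\end{example}

\begin{example}\label{spin}
Let $p\neq2$ and let $s\in\Spin_7$ lift $\diag(-1,\ldots,-1,1)\in\SO_7$. Then $s^2$
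is the non-trivial central element $-1$, and the centralizer of $s$ is
$\Spin_6\simeq\SL_4$, whose center is generated by $s$.
\begin{enumerate}
\item Take $n=2$, $\bK=\Spin_7$, $\mu=Z(\bK)$ and $t=s$. The automorphism $t\sigma$
has order $2$, the center of $\bG$ is connected, and $e(\AZ(\Gtso))=4$.
\item Take $\bK=(\Spin_7\times\Spin_7)/\langle(-1,-1)\rangle$ and $t=(s,s)$. Both $t$
and $Z(\bK)$ have order $2$. The center of $C_\bK(t)^0$ is generated by $(s,1)$ and
$(1,s)$, so it has exponent $4$. Choosing $n=1$ and $\mu=1$ gives
$(c,n_\sigma,e(t))=(2,1,2)$. Choosing $n=2$ and $\mu=Z(\bK)$ gives
$(c,n_\sigma,e(t))=(1,2,2)$. In both cases $e(\AZ(\Gtso))=4$.
\end{enumerate}
\end{example}

\begin{remark}\label{gap}
The reduction to adjoint groups in the proof of \cite[Theorem 3.11]{DM} asserts that
$e(\AZ(\Gtso))$ divides the lcm of $n_\sigma$ and $e(\AZ((\Gad^{t\sigma})^0))$. In
Example \ref{spin}(1) we have $(\Gad^{t\sigma})^0=\SO_6$, so this lcm is $2$ while the
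exponent is $4$. The statement of that theorem is not affected: it is the case $c=1$
of Proposition \ref{lattice}.
\end{remark}

\subsection*{The bounds are attained}
\begin{proposition}
Let $c$, $n$ and $m$ be positive integers prime to $p$.
\begin{enumerate}
\item There are $\bG$, $\sigma$ and $t$ as in Context \ref{qss}, with
$e(\AZ(\bG))=c$, $n_\sigma=n$ and $e(t)=m$, such that
$e(\AZ(\Gtso))=\gcd(cnm,\lcm(cn,60))$.
\item Every group $\Gamma$ of order $n$ acts on some $\bG$ with $e(\AZ(\bG))=c$ in
such a way that $e(\AZ(\bH))$ equals the bound of Theorem \ref{finite}.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), start from the product of Example \ref{SL} and a copy of $k^\times$ on which
$\sigma$ is trivial and in which $t$ has order $m$. It has the required parameters,
and its exponent is $cn$. For a prime $\ell$, the valuation of
$\gcd(cnm,\lcm(cn,60))$ exceeds that of $cn$ in two cases only.

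In the first case $\ell$ divides $\gcd(m,60)$ but not $cn$. We then add as a factor
Example \ref{E8}, with $d$ the $\ell$-part of $\gcd(m,60)$. In the second case
$\ell=2$, $v_2(cn)=1$ and $m$ is even. We then add the first or the second group of
Example \ref{spin}(2), according as $c$ or $n$ is even. These factors leave the
parameters unchanged and raise the exponent to the stated value.

For (2), Example \ref{SL} gives the exponent $cn$. If $c$ is odd and
$n\equiv2\pmod4$, the sign of the regular representation maps $\Gamma$ onto a group
of order $2$. We add as a factor the group of Example \ref{spin}(1), on which
$\Gamma$ acts through this quotient, and the exponent becomes $\lcm(cn,4)=2cn$.
\end{proof}

\end{document}
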